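\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Fhat}{\widehat{F}_n}
\newcommand{\lhat}{\hat{\lambda}_n}
\newcommand{\ltil}{\tilde{\lambda}_n}
\newcommand{\ls}{\lambda_\ast}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\sfM}{\mathsf{M}}
\DeclareMathOperator*{\argmin}{arg\,min}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp consistency of bilevel learning]{Sharp consistency analysis of bilevel learning in linear inverse problems}
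\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tikhonov parameter of a linear inverse problem can be learned from $n$ training pairs by minimizing the empirical reconstruction error. Chada, Schillings, Tong and Weissmann proved that local minimizers in a prescribed compact interval are consistent when the data have independent sub-Gaussian coordinates. We prove a sharp form of this theorem that needs neither independence nor an upper endpoint, and that has a version for data with only four moments. With high probability the empirical loss has exactly one stationary point in the interval, and we bound its deviations with the optimal leading constant in the exponent. We determine the optimal dependence on the lower endpoint: spurious local minima occur at scale $1/n$, already in dimension two. For the global minimizer, under a small-ball condition, no interval is needed. For Gaussian data its expected excess risk is at most an absolute constant times $\|\Sigma\|/n$, where $\Sigma$ is the posterior covariance, whatever the dimension, the forward map and the noise level. No estimator improves on this bound in general.
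\end{abstract}

\maketitle
\noindent\textbf{Keywords}: bilevel optimization, statistical consistency, inverse problems, Tikhonov regularization, spurious local minima

\section{Introduction}\label{sec:intro}

In a linear inverse problem one has to reconstruct $u\in\R^d$ from
\begin{equation}\label{eq:model}
y=Au+\xi\in\R^K,
\end{equation}
where $A\neq0$ is known and $\xi$ is noise. Given positive definite matrices $C_0$ and $\Gamma$, Tikhonov regularization produces a family of reconstructions $u_\lambda(y)$ whose quality depends strongly on $\lambda$. When i.i.d.\ training pairs $(u_i,y_i)$ are available, $\lambda$ can be chosen by solving the bilevel problem
\begin{equation}\label{eq:bilevel}
\begin{alignedat}{2}
&\min_\lambda\ \Fhat(\lambda),\qquad \Fhat(\lambda)=\frac1n\sum_{i=1}^n\|u_\lambda(y_i)-u_i\|^2,&\quad&\text{(upper level)}\\
&u_\lambda(y)=\argmin_{w\in\R^d}\ \|\Gamma^{-1/2}(Aw-y)\|^2+\lambda\|C_0^{-1/2}w\|^2.&&\text{(lower level)}
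\end{alignedat}
\end{equation}
The target is the minimizer $\ls$ of the risk $F=\E\Fhat$. Neither $F$ nor $\Fhat$ is convex in general, so both local and global minimizers of $\Fhat$ are of interest.

The basic consistency result is due to Chada, Schillings, Tong and Weissmann \cite[Theorem 2.5]{CSTW}. They assume that $u$ and $\xi$ have covariances $C_0/\ls$ and $\Gamma$, and that after whitening they have i.i.d.\ symmetric sub-Gaussian coordinates. For fixed $0<\lambda_l<\frac12\ls$ and $\frac32\ls<\lambda_u<\infty$, they show that a local minimizer $\lhat$ satisfies
\begin{equation}\label{eq:CSTW}
\P\big(|\lhat-\ls|>\epsilon,\ \lambda_l<\lhat<\lambda_u\big)\le C_\ast\exp(-c_\ast n\epsilon^2),\qquad 0<\epsilon<1.
\end{equation}
The constants are not explicit. They do not involve $d$, but they depend on $\lambda_l$, $\lambda_u$, $\Tr C_0$, $\|A^\top\Gamma^{-1}A\|$ and further quantities. This article asks which of these hypotheses are needed, and what the true exponent is.

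\subsection{Motivating examples}

\subsubsection{Example 1 -- Ill-posed problems with small noise}
Bilevel parameter learning is used for inverse problems governed by differential equations \cite{HKB}, where the discretization is fine and the data may be very accurate. Bounds should then be uniform in the noise level as well as in the dimension. The hypotheses behind \eqref{eq:CSTW} do not allow this, because $\|A^\top\Gamma^{-1}A\|$ diverges as the noise vanishes.

Later statistical work has concentrated on the risk. Alberti et al.\ \cite{ADLRS} treat the larger problem of learning a whole quadratic regularizer, with excess risk of order about $n^{-1/2}$, and Ratti \cite{Ratti} gives sample error estimates for general parametric reconstructions. For one parameter, Chirinos-Rodr\'iguez et al.\ \cite{CDMRV} consider a loss bounded by $M$ and a grid of $N$ values. They prove that with probability $1-\delta$ the learned parameter has at most twice the best risk on the grid, plus $\frac{13M}{2n}\log\frac{2N}{\delta}$. Their result also covers nonlinear problems. Related generalization bounds for tuning regression across tasks are in \cite{BGS}.

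\subsubsection{Example 2 -- Denoising with an unknown parameter range}
In imaging \cite{KP}, problem \eqref{eq:bilevel} is usually solved by a local method, often without reliable bounds on $\lambda$. The ends of the parameter range are delicate; for instance, \cite{EGS} studies when the optimal parameter is positive. Multiple local minima are also familiar from cross-validation \cite{HM,SFUB}. The general theory of nonconvex empirical risks \cite{MBM,FS} confines the parameter to a bounded region, by assumption or through coercivity. In \eqref{eq:bilevel}, however, the loss flattens as $\lambda\to\infty$, and its derivatives have no uniform bound as $\lambda\to0$.

\subsection{Our contributions}
The bounds below involve a condition number $\kappa$, which compares the optimal reconstruction error with the curvature of $F$ at $\ls$.

First, Theorem~\ref{thm:main} strengthens \eqref{eq:CSTW}. It does not assume independence, symmetry or $\lambda_u<\infty$. It shows that $\Fhat$ has exactly one stationary point in the interval, with relative error at most $\epsilon$, except with probability
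\[
C\exp\Big(-\frac{cn\epsilon^2}{\kappa}\Big)+C\exp\Big(-\frac{cn}{(1+\kappa)\rho}\Big).
\]
Here $\rho\le\max\{\ls/\lambda_l,\lambda_u/\ls\}$ stays finite when $\lambda_u=\infty$, and $C,c$ depend only on the sub-Gaussian constant. We also find the optimal constant in the first exponent as $\epsilon\to0$, and we treat data with four moments. Proposition~\ref{prop:spurious} shows that the second exponent has the correct order in $\lambda_l$. In particular, \eqref{eq:CSTW} is false for $\lambda_l=0$ with constants of the kind used in \cite{CSTW}.

Second, Theorem~\ref{thm:global} removes the interval entirely for the global minimizer. For Gaussian data and $n\ge128$, the expected excess risk is at most $C\|\Sigma\|/n$, with $C$ absolute and $\Sigma$ the posterior covariance. On a fixed interval, an excess risk of order $1/n$ can already be deduced from \cite{CSTW}. What is new is that there is no interval, grid or problem-dependent factor, and that the bound is optimal in the worst case (Proposition~\ref{prop:minimax}). Proposition~\ref{prop:miss} adds an oracle inequality with leading constant one for misspecified models, when $C_0$ commutes with $A^\top\Gamma^{-1}A$.

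Several ingredients come from earlier work. The representation of the loss as a quadratic form, the formula for $F'$ and the use of the Hanson--Wright inequality are from \cite{CSTW}. Chaining and slicing along the regularization path come from the theory of ordered linear smoothers \cite{Kneip,Golubev,BY}. The closest analogue of Theorem~\ref{thm:global} is the constant-regret bound of Bellec and Yang \cite{BY} for $Q$-aggregation in the Gaussian mean model. In our problem the empirical distance between $u_\lambda$ and $u_{\ls}$ need not be monotone on either side of $\ls$, and we control it by a small-ball argument in the spirit of \cite{Mendelson}.

\subsection{Organization}
Section~\ref{sec:local} states the result on stationary points, and Section~\ref{sec:global} the results on global minimizers. Section~\ref{sec:examples} contains examples and lower bounds. Section~\ref{sec:conc} lists what remains open. The proofs are in the appendices.

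\section{Offline recovery by stationary points}\label{sec:local}

\subsection{Offline bilevel optimization}
Let $H=A^\top\Gamma^{-1}A$. The lower level problem has the solution
\[
u_\lambda(y)=(H+\lambda C_0^{-1})^{-1}A^\top\Gamma^{-1}y,
\]
which extends continuously to $\lambda\in[0,\infty]$. We write $f(\lambda)=\|u_\lambda(y)-u\|^2$, so that $F=\E f$. For matrices, $\|\cdot\|$ and $\|\cdot\|_F$ are the operator and Frobenius norms. For random variables, $\|\cdot\|_p$ is the $L^p$ norm.

\begin{assumption}\label{ass:data}
The data follow \eqref{eq:model}, and for some unknown $\ls>0$ the vector
\[
z=\big(\sqrt{\ls}\,C_0^{-1/2}u,\ \Gamma^{-1/2}\xi\big)\in\R^{d+K}
\]
satisfies $\E zz^\top=I$.
\end{assumption}

This assumption is in force everywhere except in Proposition~\ref{prop:miss}. It asks $u$ and $\xi$ to be orthogonal in $L^2$, but not independent. Each result uses some of the following conditions, in which $L\ge1$ and $\theta$ ranges over all unit vectors:
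\begin{itemize}
\item[(M)] $\|\langle\theta,z\rangle\|_4\le L$;
\item[(S)] $\|\langle\theta,z\rangle\|_p\le L\sqrt p$ for all $p\ge2$;
\item[(B)] $\P(|\langle\theta,z\rangle|\le\epsilon)\le L\epsilon$ for all $\epsilon>0$.
\end{itemize}
Condition (S) implies (M) with constant $2L$. Gaussian vectors and vectors with independent uniform coordinates satisfy all three conditions with an absolute $L$. \emph{Throughout, $C$ and $c$ denote positive constants that depend only on $L$.}

We speak of the \emph{independent case} if the coordinates of $z$ are independent and centered. The hypotheses of \cite{CSTW} fall under this case and imply (S). Let $\Sigma=(H+\ls C_0^{-1})^{-1}$, so that $F(\ls)=\Tr\Sigma$, and define
\begin{equation}\label{eq:kappa}
\tau=\begin{cases}\|\Sigma\|&\text{in the independent case},\\ \Tr\Sigma&\text{otherwise},\end{cases}
\qquad h=\tfrac12\ls^2F''(\ls),\qquad \kappa=\frac\tau h.
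\end{equation}
We will see that $h>0$ and that $\ls$ is the only stationary point of $F$. We also set
\[
\sigma^2=\frac{\Var\big(\ls f'(\ls)\big)}{4h^2},\qquad S=\frac{\|C_0^{1/2}HC_0^{1/2}\|}{\ls}.
\]

\subsection{Consistency analysis with linear observation models}
Fix $0<\lambda_l\le\frac12\ls$ and $\frac32\ls\le\lambda_u\le\infty$, and let $\Lambda=[\lambda_l,\lambda_u]\cap\R$. The interval enters through
\begin{equation}\label{eq:rho}
\rho=\max\Big\{\frac{\ls}{\lambda_l},\ \min\Big\{\frac{\lambda_u}{\ls},1+S\Big\}\Big\},\qquad \kappa_\rho=\min\{1+\kappa,\ \rho\kappa\}.
\end{equation}
Let $\calA_n$ be the event that there is $\lhat\in(\frac12\ls,\frac32\ls)$ with
\[
\operatorname{sign}\Fhat'(\lambda)=\operatorname{sign}(\lambda-\lhat)\qquad\text{for all }\lambda\in\Lambda.
\]
On this event, $\lhat$ is the only stationary point of $\Fhat$ in $\Lambda$, and it minimizes $\Fhat$ over $\Lambda$. We put $e_n=\lhat/\ls-1$ on $\calA_n$ and $e_n=0$ otherwise.

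\begin{thm}\label{thm:main}
Let $n\ge1$.
\begin{enumerate}
\item Under \textup{(M)},
\[
\P(\calA_n^c)\le\frac{C\rho\kappa_\rho}{n},\qquad \E e_n^2\le\frac{C\kappa}{n},\qquad \sigma^2\le C\kappa,
\]
and $\sqrt n\,e_n$ converges in distribution to $\mathcal N(0,\sigma^2)$ as $n\to\infty$.
\item Under \textup{(S)}, for every $\epsilon>0$,
\begin{equation}\label{eq:main}
\P(\calA_n^c)\le C\exp\Big(-\frac{cn}{\rho\kappa_\rho}\Big),\qquad
\P(|e_n|>\epsilon)\le C\exp\Big(-\frac{cn\epsilon^2}{\kappa}\Big).
\end{equation}
If $\epsilon\le\min\{\frac12,\sqrt\kappa\}$, then also
\begin{equation}\label{eq:sharp}
\P(|e_n|>\epsilon)\le2\exp\Big(-\frac{n\epsilon^2}{2\sigma^2+C(\kappa\epsilon+\kappa^{3/4}\epsilon^{1/2})}\Big).
\end{equation}
\end{enumerate}
\end{thm}

By the central limit theorem in part (1), the term $2\sigma^2$ in \eqref{eq:sharp} cannot be replaced by a smaller one.

\begin{remark}[Comparison with \eqref{eq:CSTW}]\label{rem:compare}
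We have $\Sigma\preceq C_0/\ls$, and $h\ge S^2/(\|H\|(1+S)^3)$ by Section~\ref{app:formulas}. In the independent case this gives
\[
\kappa\le\frac{\|C_0\|\,\|H\|\,(1+S)^3}{\ls S^2},\qquad S\le\frac{\|C_0\|\,\|H\|}{\ls}.
\]
Hence \eqref{eq:main} implies \eqref{eq:CSTW}, even for $\lambda_u=\infty$ and without a bound on $\Tr C_0$ or $\|C_0\|_F$. For dependent coordinates, $\Tr C_0$ replaces $\|C_0\|$ in the bound on $\kappa$. The proof in \cite{CSTW} also uses a lower bound on $S$. This is unavoidable, since $\sigma^2=(1+S)^2/S$ for Gaussian data with $d=1$.
\end{remark}

\begin{remark}[The largest stationary point]
Take $\lambda_l=\frac12\ls$ and $\lambda_u=\infty$, so that $\rho=\max\{2,1+S\}$. On $\calA_n$, the point $\lhat$ is then the largest stationary point of $\Fhat$ in $(0,\infty)$. Selecting this point requires no prior bounds on $\ls$. A similar rule is known in bandwidth selection \cite{HM}.
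\end{remark}

\begin{remark}[Heavy tails]
The standard median device \cite{LM} gives exponential confidence under (M) alone. Split the sample into $k$ blocks of size at least $C\max\{\rho\kappa_\rho,\kappa\epsilon^{-2}\}$, and minimize the loss of each block over $[\lambda_l,\lambda_u]$. By part (1), each minimizer has relative error at most $\epsilon$ with probability at least $\frac34$. By Hoeffding's inequality, their median has this accuracy with probability at least $1-e^{-k/8}$.
\end{remark}

\section{Offline recovery by global minimization}\label{sec:global}

\subsection{Consistency analysis without a parameter range}
The stationary points that Theorem~\ref{thm:main} cannot exclude are not competitive in value, as the next theorem shows.

\begin{thm}\label{thm:global}
Assume \textup{(S)}, and let $n\ge128$.
\begin{enumerate}
\item Assume also \textup{(B)}, and let $\ltil$ be any minimizer of $\Fhat$ over $[0,\infty]$. For $2\le q\le n/32$ and $r>0$,
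\begin{equation}\label{eq:excess}
\P\big(F(\ltil)-F(\ls)\ge r\big)\le4\Big(\frac{Cq\tau}{nr}\Big)^{q/2}.
\end{equation}
Consequently $\E F(\ltil)-F(\ls)\le C\tau/n$, and for $0<\epsilon\le1$,
\begin{equation}\label{eq:globalpar}
\P\big(|\ltil/\ls-1|>\epsilon\big)\le C\exp\big(-cn\min\{1,\epsilon^2/\kappa\}\big).
\end{equation}
\item Without \textup{(B)}, the bounds \eqref{eq:excess} and \eqref{eq:globalpar} hold for any minimizer over $[\lambda_l,\lambda_u]$, with $Ce^{-cn}\log\rho$ added to their right-hand sides.
\end{enumerate}
\end{thm}

Since $\tau\le F(\ls)$, part (1) gives
\[
\E F(\ltil)\le(1+C/n)\min_\lambda F(\lambda)
\]
for all $A$, $C_0$, $\Gamma$ and $\ls$. Part (2) applies under the hypotheses of \cite{CSTW}. It shows that a wide interval costs the global minimizer only $O(\log\log\rho)$ samples. Excluding spurious local minima can cost of order $\rho$ samples, by Proposition~\ref{prop:spurious}.

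\subsection{Misspecified models}
If $C_0$ commutes with $H$, as it does for the standard penalty $C_0=I$, we can dispense with Assumption~\ref{ass:data}. The covariances may be wrong, and $y$ need not follow \eqref{eq:model}.

\begin{prop}\label{prop:miss}
Suppose that $C_0H=HC_0$. Let $(u,y)$ have any square-integrable law such that $\min_{[0,\infty]}F>0$ and
\[
\|\langle\theta,(u,y)\rangle\|_p\le L\sqrt p\,\|\langle\theta,(u,y)\rangle\|_2\qquad\text{for all }\theta\in\R^{d+K},\ p\ge2.
\]
For $4\le q\le cn$, with probability at least $1-e^{-q}$, every minimizer $\ltil$ of $\Fhat$ over $[0,\infty]$ satisfies
\[
F(\ltil)\le\big(1+C\sqrt{q/n}\big)\min_{\lambda\in[0,\infty]}F(\lambda).
\]
\end{prop}

In contrast with the bound of \cite{CDMRV} quoted in the introduction, there is no grid, no factor two and no additive term, so the estimate remains informative when $\min F$ is very small. The moment condition is different from their boundedness assumption, and neither implies the other with uniform constants.

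\section{Examples and lower bounds}\label{sec:examples}
All data in this section are Gaussian, so $\tau=\|\Sigma\|$ and $L$ is absolute.

\subsection{Two-dimensional example: spurious local minima}

\begin{prop}\label{prop:spurious}
There is an absolute constant $\lambda_0\in(0,\frac18)$ with the following property. Let $0<\lambda_l\le\lambda_0$, $\ls=1$, $C_0=\Gamma=I_2$ and $A=\operatorname{diag}(1,(4\lambda_l)^{3/2})$. For every $n\ge1/\lambda_l$,
\[
\P\big(\Fhat\text{ has a local minimum in }(\lambda_l,4\lambda_l)\big)\ge\tfrac12e^{-28n\lambda_l}.
\]
\end{prop}

In this family $S=1$, $\kappa\le8$ and $\rho=1/\lambda_l$. Theorem~\ref{thm:main} bounds the same probability by $Ce^{-cn\lambda_l}$, so the two exponents agree up to an absolute factor. None of $\Tr C_0$, $\|C_0\|_F$, $\|H\|$, $\|A\|$, $\|\Gamma\|$ depends on $\lambda_l$. Taking $\lambda_l=1/n$ therefore shows that \eqref{eq:CSTW} cannot hold on $(0,\lambda_u)$ with constants determined by these quantities and $S$.

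\subsection{Denoising example: a lower bound for all estimators}

\begin{prop}\label{prop:minimax}
Let $A=C_0=\Gamma=I_d$ and $n,d\ge1$. For every estimator $\check\lambda\in[0,\infty]$ based on the training data there is $\ls\in[1,2]$ such that, with probability at least $\frac14$,
\[
|\check\lambda/\ls-1|^2\ge\frac{\kappa}{72n}\qquad\text{and}\qquad F(\check\lambda)-F(\ls)\ge\frac{\tau}{288n}.
\]
\end{prop}

Here $\kappa$ is of order $1/d$. Thus no method can improve the rates $\kappa/n$ and $\tau/n$ uniformly over all problems. We do not claim that bilevel learning is efficient for each individual problem.

\subsection{Ill-posed example: the small noise limit}
Let $\ls=1$, $C_0=\operatorname{diag}(j^{-2a})$, $A=\operatorname{diag}(j^{-b})$ and $\Gamma=\delta^2I$, with $a,b\ge0$, $a+b>0$ and $0<\delta\le1$. Put $m=\delta^{-1/(a+b)}$ and let $d\ge2m$. With $s_j=(m/j)^{2(a+b)}$, formula \eqref{eq:Fprime} below gives
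\[
\|\Sigma\|=\max_j\frac{j^{-2a}}{1+s_j}\le m^{-2a},\qquad
h\ge\sum_{m\le j\le2m}\frac{j^{-2a}s_j}{(1+s_j)^3}\ge c_{a,b}\,m^{1-2a}.
\]
Hence $\kappa\le1/(c_{a,b}m)$. By \eqref{eq:main}, the stationary point in $\Lambda$ is unique and has relative error at most $\epsilon$, except with probability
\[
C\exp\big(-c\,c_{a,b}\,nm\min\{\epsilon^2,\rho^{-2}\}\big).
\]
On a fixed compact interval, a single training pair therefore gives a consistent estimator as $\delta\to0$. In this limit $\|H\|\to\infty$, and $\Tr C_0\to\infty$ if $a\le\frac12$, so \eqref{eq:CSTW} gives no information.

\section{Conclusion}\label{sec:conc}
We have shown that the accuracy of the learned Tikhonov parameter is governed by the single number $\kappa$, and that the parameter range plays different roles for local and global minimizers. Local minimizers can be trusted down to a scale of order $1/n$, and in general not below it. Global minimizers need no range. The following questions are left open.
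\begin{itemize}
\item Can (B) be dropped from Theorem~\ref{thm:global}(1) in the independent case?
\item We proved that $\rho$ has the right dependence on $\lambda_l$ when $\kappa$ is of order one. We have no matching lower bound for its dependence on $\lambda_u$ and $S$.
\item Our proofs use the spectral form of the lower level solution. They do not cover nonlinear lower level problems, several parameters, or the online method of \cite{CSTW}.
\end{itemize}

\appendix

\section{Proofs for stationary points}\label{app:local}

\subsection{General framework}
Let $N(P)=\|P\|$ in the independent case and $N(P)=\|P\|_F$ otherwise. Thus $N(P)^2$ is the operator norm or the trace of $PP^\top$. Both are monotone and subadditive on positive semidefinite matrices. Let $z_1,\dots,z_n$ be the whitened training data, and define the symmetric bilinear form
\[
\nu_n(P,B)=\frac1n\sum_{i=1}^n\langle Pz_i,Bz_i\rangle-\Tr(PB^\top).
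\]

We use two standard inequalities for independent centered random variables $\zeta_k$. Bernstein's inequality \cite[Theorem 2.8.1]{Vershynin} states that if $\|\zeta_k\|_p\le bp$ for all $p\ge1$, then
\[
\P\Big(\Big|\frac1n\sum_{k=1}^n\zeta_k\Big|>x\Big)\le2\exp\big(-cn\min\{x^2/b^2,\,x/b\}\big).
\]
The Hanson--Wright inequality \cite[Theorem 1.1]{RV} states that if $\|\zeta_k\|_p\le L\sqrt p$ for all $p\ge2$, then for every matrix $M$,
\[
\P\big(|\zeta^\top M\zeta-\E\zeta^\top M\zeta|>x\big)\le2\exp\big(-c\min\{x^2/\|M\|_F^2,\,x/\|M\|\}\big).
\]

\begin{lem}\label{lem:bilinear}
Under \textup{(M)}, $\|\nu_n(P,B)\|_2\le Cn^{-1/2}N(P)\|B\|_F$. Under \textup{(S)}, for all $q\ge2$,
\[
\|\nu_n(P,B)\|_q\le C\sqrt{q/n}\,N(P)\|B\|_F+C(q/n)\,N(P)N(B).
\]
\end{lem}

\begin{proof}
Consider first $N=\|\cdot\|_F$. The singular value decomposition gives
\begin{equation}\label{eq:svd}
\|Pz\|^2=\|P\|_F^2\sum_kp_k\langle\theta_k,z\rangle^2
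\end{equation}
with unit vectors $\theta_k$ and probability weights $p_k$. By the Cauchy--Schwarz and Minkowski inequalities,
\[
\|\langle Pz,Bz\rangle\|_p\le\|P\|_F\|B\|_F\sup_{\|\theta\|=1}\|\langle\theta,z\rangle\|_{2p}^2 .
\]
Taking $p=2$ proves the first claim. Under (S), Bernstein's inequality gives
\begin{equation}\label{eq:nutail}
\P(|\nu_n(P,B)|>x)\le2\exp\Big(-cn\min\Big\{\frac{x^2}{N(P)^2\|B\|_F^2},\frac{x}{N(P)N(B)}\Big\}\Big),
\end{equation}
and integrating this tail proves the second claim.

In the independent case, let $M$ be the symmetric part of $P^\top B$. Then $\|M\|_F\le\|P\|\|B\|_F$ and $\|M\|\le\|P\|\|B\|$. The first claim follows from
\[
\Var(z^\top Mz)\le L^4\sum_kM_{kk}^2+2\sum_{k\ne l}M_{kl}^2 .
\]
Applying the Hanson--Wright inequality to $(z_1,\dots,z_n)$ and the block diagonal matrix with $n$ blocks $M/n$ gives \eqref{eq:nutail} again.
\end{proof}

To treat both conditions together, we put $\delta_q(x)=\sqrt{qx/n}+qx/n$ when working under (S). When working under (M), we allow only $q=2$ and put $\delta_2(x)=\sqrt{x/n}$. Under (S), if $\|Z\|_q\le C\delta_q(x)$ for all $q\ge2$, then
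\begin{equation}\label{eq:momtail}
\P(|Z|\ge\epsilon)\le e^2\exp(-cn\epsilon^2/x),\qquad 0<\epsilon\le1.
\end{equation}
To see this, take $q=cn\epsilon^2/x$. If $q<2$, the bound is trivial. Otherwise $\|Z\|_q\le\epsilon/e$ for small $c$, and Markov's inequality applies.

\subsection{Formulas for the linear inverse problem}\label{app:formulas}
From now on we regard $f$, $F$ and $\Fhat$ as functions of $t=\lambda/\ls$, and primes denote derivatives in $t$. Write $\bar t=\max\{1,t\}$ and
\begin{gather*}
\Pi=C_0/\ls,\qquad D=\Pi^{1/2}A^\top\Gamma^{-1/2},\qquad T=DD^\top,\\
Q_t=(T+tI)^{-1},\qquad W=[\,T,\ D\,].
\end{gather*}
Let $S=s_1\ge s_2\ge\cdots$ be the positive eigenvalues of $T$, with orthonormal eigenvectors $\phi_j$, and set $\mu_j=s_j\langle\phi_j,\Pi\phi_j\rangle>0$.

For a scalar function $g$ let $\sfM(g)=\Pi^{1/2}g(T)W$. Since $WW^\top=T(T+I)$, this matrix depends only on the values $g(s_j)$, and
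\begin{gather}
\|\sfM(g)\|_F^2=\sum_j\mu_j(s_j+1)g(s_j)^2,\label{eq:Mnorm}\\
|g(s_j)|\le|\tilde g(s_j)|\ \text{ for all }j\quad\Longrightarrow\quad\sfM(g)\sfM(g)^\top\preceq\sfM(\tilde g)\sfM(\tilde g)^\top.\label{eq:Mmon}
\end{gather}

We have $u_\lambda(y)=\Pi^{1/2}Q_tWz$. Hence $u_\lambda(y)-u=R_tz$, where
\[
R_t=\Pi^{1/2}Q_t[\,-tI,\ D\,],\qquad R_t'=-\Pi^{1/2}Q_t^2W .
\]
It follows that
\[
R_tR_t^\top=\Pi^{1/2}Q_t^2(T+t^2I)\Pi^{1/2},\qquad R_1R_1^\top=\Sigma,\qquad N(R_1)^2=\tau .
\]
The identity $[-tI,D]W^\top=(1-t)T$ gives
\begin{equation}\label{eq:Fprime}
F'(t)=2\Tr(R_tR_t'^\top)=2(t-1)\alpha(t),\qquad \alpha(t)=\sum_j\frac{\mu_j}{(s_j+t)^3},\qquad h=\alpha(1).
\end{equation}
Since $T\preceq\|H\|\Pi$, we have $\mu_1\ge S^2/\|H\|$. This is the lower bound on $h$ used in Remark~\ref{rem:compare}.

The same identity shows that $R_1W^\top=0$. With
\[
\Delta_t=R_t-R_1=(1-t)\Pi^{1/2}Q_tQ_1W
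\]
we obtain
\begin{equation}\label{eq:pyth}
R_1\Delta_t^\top=0,\qquad R_tR_t^\top=\Sigma+\Delta_t\Delta_t^\top .
\end{equation}
The excess risk $\calE(t)=F(t)-F(1)$ is therefore
\begin{equation}\label{eq:E}
\calE(t)=\|\Delta_t\|_F^2=(t-1)^2\beta(t),\qquad\beta(t)=\sum_j\frac{\mu_j}{(s_j+1)(s_j+t)^2}.
\end{equation}
Finally, $s+t\le\bar t(s+1)$ and $|t-1|\le\bar t$ yield
\begin{equation}\label{eq:compare}
h\le\bar t^{\,3}\alpha(t),\qquad h\,\frac{(t-1)^2}{\bar t^{\,2}}\le\calE(t)\le\bar t^{\,3}\alpha(t).
\end{equation}

\subsection{Pointwise consistency analysis}
We measure the fluctuation of $\Fhat'$ relative to the size of $F'$ at the same point. Let
\[
J_t=\frac{R_t'}{(1+t)\alpha(t)},\qquad X(t)=\nu_n(R_t,J_t).
\]
By \eqref{eq:Fprime},
\begin{equation}\label{eq:G}
\frac{\Fhat'(t)}{2(1+t)\alpha(t)}=\frac{t-1}{t+1}+X(t).
\end{equation}
Let $I_0=[\frac12,\frac32]$, and define
\[
\gamma(t)=\min\Big\{\frac1t,\frac{1+S}{t^2}\Big\},\qquad \omega(t)=\bar t^{\,2}\gamma(t),\qquad \chi(t)=\omega(t)\min\{1+\kappa,\kappa\omega(t)\}.
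\]
Thus $\omega(t)=1/t$ for $t\le1$, and $\omega(t)=\min\{t,1+S\}$ for $t\ge1$.

\begin{lem}\label{lem:det}
For all $t>0$,
\begin{gather}
N(R_t)^2\|J_t\|_F^2\le\chi(t),\qquad N(R_t)N(J_t)\le\chi(t),\label{eq:det1}\\
R_t'R_t'^\top\preceq\gamma(t)^2R_tR_t^\top,\qquad J_t'J_t'^\top\preceq9\gamma(t)^2J_tJ_t^\top.\label{eq:det2}
\end{gather}
For $t\in I_0$ we also have $\chi(t)\le4\kappa$, $R_t''R_t''^\top\preceq CR_tR_t^\top$ and $J_t''J_t''^\top\preceq CJ_tJ_t^\top$.
\end{lem}

\begin{proof}
We omit the argument $t$ from scalar functions. For $0\le s\le S$,
\begin{equation}\label{eq:scalar}
\frac{s+1}{s+t}\le\frac{\omega}{\bar t},\qquad
\frac{s+t^2}{(s+t)^2}\le\frac{\omega}{s+1},\qquad
\frac{s(s+1)}{(s+t^2)(s+t)^2}\le\gamma^2 .
\end{equation}
The first inequality is checked separately for $t\le1$ and $t\ge1$. The second follows from the first and $s+t^2\le\bar t(s+t)$. In the third, the denominator is at least $t^2s(s+1)$ and at least $t^4$.

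The third inequality is the first claim in \eqref{eq:det2}. The first inequality and \eqref{eq:Mnorm} give $\|R_t'\|_F^2\le\alpha\omega/\bar t$. The second gives $N(R_t)^2\le\omega\tau$, while \eqref{eq:pyth} gives $N(R_t)^2\le\tau+\calE$. Using $\tau=\kappa h$ and \eqref{eq:compare}, we conclude that
\[
N(R_t)^2\le\bar t^{\,3}\alpha\min\{1+\kappa,\kappa\omega\}=\bar t^{\,3}\alpha\chi/\omega .
\]
Since $1+t\ge\bar t$,
\[
N(R_t)^2\|J_t\|_F^2\le\frac{\bar t^{\,3}\alpha\chi}{\omega}\cdot\frac{\omega}{\bar t^{\,3}\alpha}=\chi,\qquad
N(R_t)N(J_t)\le\frac{\gamma N(R_t)^2}{\bar t\alpha}\le\chi .
\]

Next, $J_t=-\sfM(g_t)$ with $g_t(s)=[(s+t)^2(1+t)\alpha(t)]^{-1}$, and
\[
\partial_t\log g_t(s)=3\cdot\frac{-\alpha'}{3\alpha}-\frac2{s+t}-\frac1{1+t}.
\]
The number $-\alpha'/(3\alpha)$ is a weighted mean of the numbers $1/(s_j+t)$. Like $1/(s+t)$ and $1/(1+t)$, it lies in $[1/(t+1+S),1/t]$, an interval of length at most $\gamma$. Hence $|\partial_tg_t|\le3\gamma g_t$ on $[0,S]$, and \eqref{eq:Mmon} completes the proof of \eqref{eq:det2}.

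On $I_0$ we have $\omega\le2$ and $\gamma\le2$, so $\chi\le4\kappa$. From $R_t''=2\Pi^{1/2}Q_t^3W$ we get $R_t''R_t''^\top\preceq4t^{-2}R_t'R_t'^\top$. From $|\alpha'|\le3\alpha/t$ and $|\alpha''|\le12\alpha/t^2$ we get $|\partial_t^2g_t|\le Cg_t$. The remaining claims follow.
\end{proof}

Lemmas~\ref{lem:bilinear} and~\ref{lem:det} and the product rule give
\begin{equation}\label{eq:pointwise}
\|X(t)\|_q\le C\delta_q(\chi(t)),\qquad\|X'(t)\|_q\le C\gamma(t)\delta_q(\chi(t))\qquad(t>0),
\end{equation}
and
\begin{equation}\label{eq:pointwise0}
\|X(t)\|_q+\|X'(t)\|_q+\|X''(t)\|_q\le C\delta_q(\kappa)\qquad(t\in I_0).
\end{equation}

\subsection{Consistency analysis within an interval}
Let $I_1=\Lambda/\ls\supset I_0$, with endpoints $t_l$ and $t_u$. Define
\[
Z_0=\sup_{I_0}\big(|X|+|X'|\big),\qquad Z_1=\sup_{I_1}|X|.
\]

\begin{lem}\label{lem:interval}
We have $\|Z_0\|_q\le C\delta_q(\kappa)$ and $\|Z_1\|_q\le C\delta_q(\rho\kappa_\rho)$.
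\end{lem}

\begin{proof}
The first bound follows from \eqref{eq:pointwise0}, Minkowski's inequality and
\[
Z_0\le|X(1)|+|X'(1)|+\int_{I_0}\big(|X'|+|X''|\big)\,dt .
\]
Similarly $Z_1\le|X(1)|+\int_{I_1}|X'|\,dt$. On $I_1$ we have $\omega\le\rho$, and hence $\chi\le\kappa_\rho\omega$. By \eqref{eq:pointwise}, it suffices to show that $\int_{I_1}\gamma\omega^p\,dt\le C\rho^p$ for $p\in\{\frac12,1\}$. We have
\[
\int_{t_l}^1t^{-1-p}\,dt\le\frac{\rho^p}{p},\qquad\int_1^{\min\{t_u,1+S\}}t^{p-1}\,dt\le\frac{\rho^p}{p}.
\]
If $t_u>1+S$, the rest of the integral is at most
\[
\int_{1+S}^\infty(1+S)^{1+p}t^{-2}\,dt=(1+S)^p\le\rho^p.\qedhere
\]
\end{proof}

\subsection{Summarizing argument}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Uniqueness.} Suppose that $Z_0<\frac15$ and $Z_1<\frac15$. The function $(t-1)/(t+1)$ is at most $-\frac13$ for $t\le\frac12$ and at least $\frac15$ for $t\ge\frac32$. Its derivative on $I_0$ is at least $\frac8{25}$. Thus the right-hand side of \eqref{eq:G} is negative on $I_1\cap(0,\frac12]$, positive on $I_1\cap[\frac32,\infty)$, and strictly increasing on $I_0$. Hence $\calA_n$ occurs. Since $\kappa\le\rho\kappa_\rho$, both bounds on $\P(\calA_n^c)$ follow from Lemma~\ref{lem:interval}, by Chebyshev's inequality and by \eqref{eq:momtail} respectively.

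\emph{Error bounds.} On $\calA_n$ the point $\hat t=1+e_n$ lies in $I_0$, and \eqref{eq:G} gives
\begin{equation}\label{eq:fixed}
e_n=-(1+\hat t)X(\hat t).
\end{equation}
Thus $|e_n|\le\min\{\frac52Z_0,\frac12\}$ always. Lemma~\ref{lem:interval} and \eqref{eq:momtail} give the bound on $\E e_n^2$ and the second bound in \eqref{eq:main}.

\emph{Asymptotic normality.} The variable $(1+t)X(t)$ is the average of $n$ independent copies of
\[
w_t=(1+t)\nu_1(R_t,J_t)=\frac{f'(t)-F'(t)}{2\alpha(t)}.
\]
By definition $\Var w_1=\sigma^2$, and Lemmas~\ref{lem:bilinear} and~\ref{lem:det} give $\sigma^2\le C\kappa$. On $\calA_n$, \eqref{eq:fixed} and the mean value theorem give
\[
|e_n+2X(1)|\le\tfrac52Z_0|e_n|\le7Z_0^2 .
\]
Since $\E Z_0^2\le C\kappa/n$ and $\P(\calA_n)\to1$, the central limit theorem for $2X(1)$ carries over to $e_n$.

\emph{Proof of \eqref{eq:sharp}.} Apply Lemma~\ref{lem:bilinear} with $n=1$, using $N(B)\le\|B\|_F$ and Lemma~\ref{lem:det}. This gives $\|w_t\|_p+\|w_t'\|_p\le Cp\sqrt\kappa$ for $t\in I_0$ and $p\ge2$. Hence
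\[
\Var w_t\le\sigma^2+C\kappa|t-1|,\qquad\E|w_t|^p\le p!\,b^p\quad(p=2,3,\dots),
\]
where $b=C\sqrt\kappa\ge\sqrt\kappa$. Expanding the exponential, we find
\[
\log\E e^{\vartheta w_t}\le\tfrac12\vartheta^2\Var w_t+2|\vartheta|^3b^3\qquad\text{for }|\vartheta|b\le\tfrac12 .
\]
Take $t=1\pm\epsilon$, $v=\Var w_t+2\sqrt{\epsilon b^3}$ and $|\vartheta|=\epsilon/v$. Then $|\vartheta|b\le\frac12\sqrt{\epsilon/b}\le\frac12$ and $2|\vartheta|b^3\le\sqrt{\epsilon b^3}$. Therefore $\log\E e^{\vartheta w_t}\le\frac12\vartheta^2v$.

If $e_n>\epsilon$, then $\calA_n$ occurs and $\Fhat'(1+\epsilon)<0$. By \eqref{eq:G}, this means $(1+t)X(t)<-\epsilon$ at $t=1+\epsilon$. Likewise, $e_n<-\epsilon$ implies $(1+t)X(t)>\epsilon$ at $t=1-\epsilon$. By Chernoff's bound, each of these events has probability at most $\exp(-n\epsilon^2/(2v))$. Since $v\le\sigma^2+C(\kappa\epsilon+\kappa^{3/4}\epsilon^{1/2})$, this proves \eqref{eq:sharp}.
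\end{proof}

\section{Proofs for global minimizers}\label{app:global}

\subsection{General framework}
We use Kolmogorov's chaining argument in the following form.

\begin{lem}\label{lem:chain}
Let $q\ge4$, and let $(Y_r)_{r\in[a,b]}$ be a continuous process in a Euclidean space with norm $|\cdot|$. Suppose that $\||Y_r-Y_{r'}|\|_q\le M|r-r'|^{1/2}$ for all $r,r'$. Then
\[
\big\|\sup\nolimits_r|Y_r-Y_a|\big\|_q\le7M\sqrt{b-a}.
\]
\end{lem}

\begin{proof}
The largest increment over the $2^k$ dyadic subintervals of generation $k$ has $L^q$ norm at most $2^{k/q-k/2}M\sqrt{b-a}$. Every dyadic point is reached from $a$ using at most one interval of each generation, and $\sum_{k\ge0}2^{-k/4}<7$.
\end{proof}

\subsection{Estimates along the regularization path}
Fix one of the two branches $t\in[0,1]$ and $t\in[1,\infty]$. We have $\Delta_t=\sfM(\varphi_t)$ with $\varphi_t(s)=(s+t)^{-1}-(s+1)^{-1}$. On the branch, each $\varphi_t(s_j)$ has constant sign, and its modulus strictly increases as $t$ moves away from $1$. Since $(a-b)^2\le a^2-b^2$ for $a\ge b\ge0$, \eqref{eq:Mnorm} gives
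\[
\|\Delta_t-\Delta_{t'}\|_F^2\le|\calE(t)-\calE(t')|.
\]
This is the basic inequality for ordered smoothers; see \cite{Kneip,BY}. We parametrize the branch by $r=\calE(t)\in[0,r_{\max}]$ and write $B_r=\Delta_t$. Then
\begin{equation}\label{eq:ordered}
\|B_r\|_F^2=r,\qquad\|B_r-B_{r'}\|_F^2\le|r-r'|.
\end{equation}
By \eqref{eq:pyth},
\begin{equation}\label{eq:decomp}
\Fhat(t)-\Fhat(1)=V_r^2+2Y_r,\qquad V_r^2=\frac1n\sum_{i=1}^n\|B_rz_i\|^2,\qquad Y_r=\nu_n(R_1,B_r).
\end{equation}
For $0<\ell\le r_{\max}$ let $\mathcal S_\ell=[\ell,\min\{2\ell,r_{\max}\}]$. Since $Y_0=0$ and $N(R_1)^2=\tau$, Lemmas~\ref{lem:bilinear} and~\ref{lem:chain} give
\begin{equation}\label{eq:Y}
\big\|\sup\nolimits_{r\in\mathcal S_\ell}|Y_r|\big\|_{2q}\le C\sqrt{q\tau\ell/n},\qquad 2\le q\le n .
\end{equation}

The number of dyadic slices $\mathcal S_\ell$ that matter has no uniform bound. A lower bound on $V_r$ that fails with probability $e^{-cn}$ on each slice is therefore not enough. The next lemma provides negative moments.

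\begin{lem}\label{lem:smallball}
Assume \textup{(S)} and \textup{(B)}, and let $n\ge16$. Then $\Theta_\ell=\sqrt\ell/\inf_{r\in\mathcal S_\ell}V_r$ satisfies $\|\Theta_\ell\|_{n/8}\le C$.
\end{lem}

\begin{proof}
For a unit vector $\theta$, condition (B) gives
\[
\E|\langle\theta,z\rangle|^{-1/2}\le\int_0^\infty\min\{1,Lx^{-2}\}\,dx=2\sqrt L .
\]
By \eqref{eq:svd} and the convexity of $x\mapsto x^{-1/4}$, we get $\E(\|B_rz\|^2/r)^{-1/4}\le2\sqrt L$. The arithmetic--geometric mean inequality and the independence of the samples then give $\E(V_r^2/r)^{-n/4}\le(2\sqrt L)^n$. Hence
\begin{equation}\label{eq:sb}
\P(V_r\le\epsilon\sqrt r)\le(4L\epsilon)^{n/2},\qquad\epsilon>0.
\end{equation}

Next, $V_r$ is the Euclidean norm of $\mathbf V_r=n^{-1/2}(B_rz_1,\dots,B_rz_n)$. With $B=B_r-B_{r'}$, Lemma~\ref{lem:bilinear} and \eqref{eq:ordered} give
\[
\big\||\mathbf V_r-\mathbf V_{r'}|\big\|_n^2\le\|B\|_F^2+\|\nu_n(B,B)\|_{n/2}\le C|r-r'| .
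\]
Let $0<\epsilon\le1$, and divide $\mathcal S_\ell$ into at most $2\epsilon^{-4}$ intervals of length at most $\epsilon^4\ell$. Consider one of them. By Lemma~\ref{lem:chain} with $q=n$ and Markov's inequality, the probability that $V_r$ differs somewhere by more than $\epsilon\sqrt\ell$ from its value at the left endpoint is at most $(C\epsilon)^n$. By \eqref{eq:sb}, the value at the left endpoint is at most $2\epsilon\sqrt\ell$ with probability at most $(8L\epsilon)^{n/2}$. Since $n\ge16$, a union bound yields
\[
\P(\Theta_\ell\ge1/\epsilon)\le2\epsilon^{-4}\big[(C\epsilon)^n+(8L\epsilon)^{n/2}\big]\le(C_1\epsilon)^{n/4},
\]
where $C_1\ge1$ depends only on $L$. Therefore
\[
\E\Theta_\ell^{n/8}\le\int_0^\infty\min\{1,C_1^{n/4}x^{-2}\}\,dx=2C_1^{n/8}.\qedhere
\]
\end{proof}

\subsection{Summarizing argument}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
(1) Suppose that a minimizer lies on the chosen branch and has excess risk $r'\in\mathcal S_\ell$. Then $V_{r'}^2\le2|Y_{r'}|$ by \eqref{eq:decomp}, so almost surely
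\begin{equation}\label{eq:slice}
\ell\le2\Theta_\ell^2\sup_{\mathcal S_\ell}|Y| .
\end{equation}
Since $4q\le n/8$, H\"older's inequality, Lemma~\ref{lem:smallball} and \eqref{eq:Y} bound the $L^q$ norm of the right-hand side by $C\sqrt{q\tau\ell/n}$. Thus \eqref{eq:slice} has probability at most $(Cq\tau/(n\ell))^{q/2}$. We sum over both branches and over $\ell=2^kr$ with $k\ge0$. As $\sum_{k\ge0}2^{-kq/2}\le2$, this proves \eqref{eq:excess}.

Taking $q=4$ and integrating in $r$ gives the bound in expectation. If $|t-1|\ge\epsilon$ with $\epsilon\le1$, then $|t-1|/\bar t\ge\epsilon/2$, and \eqref{eq:compare} gives
\begin{equation}\label{eq:margin}
\calE(t)\ge h\epsilon^2/4 .
\end{equation}
By continuity this includes $t=0$ and $t=\infty$. Now \eqref{eq:globalpar} follows from \eqref{eq:excess} with $r=h\epsilon^2/4$ and $q=cn\min\{1,\epsilon^2/\kappa\}$ for a small $c$. If this $q$ is less than $2$, the claim is trivial.

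(2) Let $U_t=\sfM(k_t)$ with $k_t(s)=[(s+1)(s+t)\sqrt{\beta(t)}]^{-1}$. By \eqref{eq:Mnorm} and \eqref{eq:E}, we have $\|U_t\|_F=1$ and $\Delta_t=\pm\sqrt{\calE(t)}\,U_t$. The number $-\beta'/(2\beta)$ is a weighted mean of the numbers $1/(s_j+t)$. As in Lemma~\ref{lem:det}, it follows that $|\partial_t\log k_t|\le\gamma(t)$ on $[0,S]$, and so $\|U_t'\|_F\le\gamma(t)$.

Since $\int_{I_1}\gamma\,dt\le2\log\rho+1$ and $\rho\ge2$, we can divide $I_1$ into at most $C\log\rho$ intervals, on each of which $\int\gamma\,dt\le1$. On such an interval, Lemma~\ref{lem:bilinear} and the fundamental theorem of calculus give
\[
\big\|\sup\nolimits_t|\nu_n(U_t,U_t)|\big\|_p\le C\delta_p(1),\qquad p\ge2 .
\]
By \eqref{eq:momtail}, outside an event of probability $Ce^{-cn}\log\rho$ we have $|\nu_n(U_t,U_t)|\le\frac12$ on all of $I_1$. Then $V_r^2\ge r/2$ for every $r$ that corresponds to a point of $[t_l,t_u]$. A minimizer with excess risk in $\mathcal S_\ell$ now forces $\ell\le4\sup_{\mathcal S_\ell}|Y|$, and we conclude as in part (1).
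\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:miss}]
Whitening $(u,y)$ on the range of its second moment matrix gives a vector $z$ with $\E zz^\top=I$ that satisfies (S). There are matrices $R_\lambda$ with $u_\lambda(y)-u=R_\lambda z$, and Lemma~\ref{lem:bilinear} applies with $N=\|\cdot\|_F$. Let $\lambda_\circ\in[0,\infty]$ minimize $F$, and put
\[
F_\circ=F(\lambda_\circ),\qquad\mathcal D(\lambda)=\E\|u_\lambda(y)-u_{\lambda_\circ}(y)\|^2 .
\]

In a common orthonormal eigenbasis of $C_0$ and $H$, each coordinate of $u_\lambda(y)$ is monotone in $\lambda$. Hence, for every $y$, the distance $\|u_\lambda(y)-u_{\lambda_\circ}(y)\|$ is nondecreasing as $\lambda$ moves away from $\lambda_\circ$. As in \eqref{eq:ordered}, for $\lambda,\lambda'$ on the same side of $\lambda_\circ$,
\[
\|R_\lambda-R_{\lambda'}\|_F^2\le|\mathcal D(\lambda)-\mathcal D(\lambda')| .
\]
On the interval $I_\circ=\{\mathcal D\le36F_\circ\}$ we have $\|R_\lambda\|_F\le7\sqrt{F_\circ}$. The process $\Fhat-F=\nu_n(R_\lambda,R_\lambda)$ has increments $\nu_n(R_\lambda+R_{\lambda'},R_\lambda-R_{\lambda'})$. We parametrize each side of $\lambda_\circ$ by $\mathcal D$ and apply Lemmas~\ref{lem:bilinear} and~\ref{lem:chain}, which gives
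\[
\big\|\sup\nolimits_{I_\circ}|\Fhat-F|\big\|_q\le C\sqrt{q/n}\,F_\circ .
\]
With probability at least $1-e^{-q}$, this supremum is at most $\eta F_\circ$, where $\eta=eC\sqrt{q/n}\le1$. We work on this event.

Let $\lambda\notin I_\circ$, and let $\lambda'$ be the endpoint of $I_\circ$ between $\lambda_\circ$ and $\lambda$. Then $\mathcal D(\lambda')=36F_\circ$, so $F(\lambda')\ge25F_\circ$ and $\Fhat(\lambda')\ge24F_\circ>9\Fhat(\lambda_\circ)$. The monotonicity above and two applications of the triangle inequality in the empirical $L^2$ norm give
\[
\Fhat(\lambda)^{1/2}\ge\Fhat(\lambda')^{1/2}-2\Fhat(\lambda_\circ)^{1/2}>\Fhat(\lambda_\circ)^{1/2}.
\]
Every minimizer therefore lies in $I_\circ$, and satisfies $F(\ltil)\le(1+2\eta)F_\circ$.
\end{proof}

\section{Proofs of the lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:spurious}]
Let $a=4\lambda_l$, $b_1=1$ and $b_2=a^{3/2}$. In this proof subscripts denote coordinates, and $\E_n$ denotes the sample average. The $j$th coordinate of $u_t(y)-u$ is $(b_j\xi_j-tu_j)/(b_j^2+t)$. Therefore
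\[
\tfrac12\Fhat'(t)=\sum_{j=1}^2\frac{tb_j^2\,\E_nu_j^2-b_j^2\,\E_n\xi_j^2+b_j(t-b_j^2)\,\E_nu_j\xi_j}{(b_j^2+t)^3}.
\]
Let $\mathcal B$ be the event that all entries of $\E_nzz^\top-I$ are at most $0.1$ in modulus. By \eqref{eq:nutail}, $\P(\mathcal B^c)\le Ce^{-cn}$. Let $\zeta=a^{-1/2}\E_nu_2\xi_2$. On the event $\mathcal B\cap\{2.5\le\zeta\le3.5\}$, uniformly in $x\in[\frac14,1]$,
\[
\tfrac12\Fhat'(ax)=-\E_n\xi_1^2-\E_nu_1\xi_1+\frac{\zeta}{x^2}-\frac{\E_n\xi_2^2}{x^3}+O(a),
\]
with an absolute implied constant. At $x=\frac14$ the main term is at most $-0.8+56-57.6=-2.4$. At $x=1$ it is at least $-1.2+2.5-1.1=0.2$. For small $\lambda_0$ we thus have $\Fhat'(\lambda_l)<0<\Fhat'(4\lambda_l)$, and there is a local minimum in between.

Given the samples of $u_2$, the variable $\zeta$ is centered Gaussian with variance $\E_nu_2^2/(na)$. Suppose that $0.9\le\E_nu_2^2\le1.1$. Since $na\ge4$, the conditional probability that $2.5\le\zeta\le3.5$ is at least
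\[
\sqrt{\frac{na}{2.2\pi}}\exp\Big(-\frac{3.5^2\,na}{1.8}\Big)\ge\tfrac34e^{-7na}.
\]
Hence
\[
\P\big(\mathcal B\cap\{2.5\le\zeta\le3.5\}\big)\ge\tfrac34e^{-28n\lambda_l}-2Ce^{-cn}.
\]
Since $\lambda_l\le\lambda_0$ and $n\ge1/\lambda_0$, this is at least $\frac12e^{-28n\lambda_l}$ when $\lambda_0$ is small enough.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimax}]
We use Le Cam's two-point method with $\ls\in\{1,1+\delta\}$, where $\delta=(nd)^{-1/2}$. The training data are equivalent to $(u_i,\xi_i)_{i\le n}$. The Kullback--Leibler divergence of the first law from the second is
\[
\tfrac{nd}2\big(\delta-\log(1+\delta)\big)\le\tfrac14 .
\]
By Pinsker's inequality, the total variation distance is less than $\frac12$. So for one of the two values, $|\check\lambda-\ls|\ge\delta/2$ with probability at least $\frac14$. On this event $|\check\lambda/\ls-1|\ge\delta/4$.

With $s=1/\ls\in[\frac12,1]$ we have $\tau=s/(1+s)$ and $h=ds^2/(1+s)^3$. Hence
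\[
\kappa=\frac{(1+s)^2}{ds}\le\frac9{2d},\qquad\Big(\frac\delta4\Big)^2\ge\frac{\kappa}{72n}.
\]
This proves the first claim, and \eqref{eq:margin} gives the second.
\end{proof}

\end{document}
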